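\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\cc}{\mathbb C}
\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\pp}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\bN}{\mathbf N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\git}{/\!\!/}
\newcommand{\inv}{^{-1}}
\newcommand{\ep}{\varepsilon}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rk}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Symplectic and orthogonal instantons on $\rr^4/\Gamma$]{Existence of symplectic and orthogonal instantons on $\rr^4/\Gamma$}
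\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a finite subgroup of $\SU(2)$. We determine the charges, and the holonomies at the origin and at infinity, for which $\rr^4/\Gamma$ carries a symplectic instanton of any rank or an orthogonal instanton of rank at least five. Equivalently, we decide when the corresponding orthosymplectic quiver variety of affine type has a regular point.

A symplectic instanton exists exactly when the equivariant Dirac index is a real representation of $\Gamma$. The analogous statement for orthogonal instantons is false, even in large rank and positive expected dimension. We find the complete additional obstruction. It is given by Kostant's cascade of highest roots. In both cases we prove that the ADHM moment map is flat.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec: intro}

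Let $\Gamma\subset\SU(2)$ be a nontrivial finite subgroup. An instanton on $\rr^4/\Gamma$ is a $\Gamma$-equivariant anti-self-dual connection on $S^4$, or equivalently an anti-self-dual connection of finite action on $\rr\times S^3/\Gamma$. Its discrete invariants are the charge and the representations $U,W$ of $\Gamma$ on the fibres over $0,\infty$. The existence problem asks which invariants occur.

For unitary groups the moduli spaces are the regular loci of quiver varieties \cite{KN}, and the problem is solved by the results of Nakajima \cite[\S10]{Nak98} and Crawley-Boevey \cite{CB}. For symplectic and orthogonal groups there is again an ADHM description \cite[App.~A.4]{Nak16}\cite{Nak18}. It presents the moduli space as the fixed locus of an involution on a non-compact variety, and does not tell whether there is a fixed point. To our knowledge no existence criterion was available in general rank for non-cyclic $\Gamma$. We give one for every $\Gamma$.

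\subsection{Main results}\label{subsec: main}

Let $Q=\cc^2$ be the defining representation of $\Gamma$. Let $R_i$ $(i\in I)$ be the irreducible representations, with $R_0$ trivial, $\delta_i=\dim R_i$ and $R_{i^*}=R_i^\vee$. We identify the representation ring with $\zz^I$ and denote its basis by $\alpha_i$. Multiplication by $2-Q$ is the Cartan matrix $C$ of the McKay graph. We write $a\cdot b=\sum a_ib_i$ and $(a,b)=a\cdot Cb$. Inequalities between vectors are coordinatewise, and $a_J$ is the part of $a$ supported on $J\subset I$.

Let $\cM(u,v)$ be the moduli space of $\Gamma$-equivariant symplectic (resp.\ orthogonal) vector bundles $E$ on $\pp^2=Q\cup\ell_\infty$, framed by an equivariant isometry $E|_{\ell_\infty}\cong\cO\otimes W$, such that the fibre $U=E_0$ has class $u$ and $V=H^1(E(-1))$ has class $v$. By \cite{Do} this is a moduli space of framed instantons. Its invariants satisfy three conditions:
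\begin{itemize}
\item $u$ is the class of a symplectic (resp.\ orthogonal) representation;
\item $v$ is the class of an orthogonal (resp.\ symplectic) representation;
\item $w:=u+Cv$, which is the class of $W$, is nonnegative.
\end{itemize}
We call a pair $(u,v)$ with these properties \textit{admissible}. Its \textit{rank} is $N=u\cdot\delta$. In terms of $U$, $W$ and the charge, $v$ is given by
$$
\chi_V(1)=c_2(E),\qquad \chi_V(g)=\frac{\chi_W(g)-\chi_U(g)}{2-\tr g}\quad(g\ne1).
$$

\begin{thm}\label{th: Sp}
In the symplectic case, $\cM(u,v)\ne\emptyset$ for every admissible pair of rank $N\ge2$.
\end{thm}

The orthogonal case needs more notation. A connected subdiagram $Z\subsetneq I$ is a Dynkin diagram. We call it \textit{critical} if $Z^*=Z$ and $Z$ is not a type $A$ chain of self-dual vertices. Let $\theta$ be its highest root. The subdiagram $\{i\in Z\mid(\theta,\alpha_i)=0\}$ has at most one critical component. Passing to this component as long as there is one, we obtain critical diagrams $Z=Z_1\supset\cdots\supset Z_k$. Their highest roots $\theta_1,\dots,\theta_k$ form a branch of Kostant's cascade \cite{Kos}. For instance $Z=E_8$ gives $E_8\supset E_7\supset D_6\supset D_4$. Put
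$$
v^{(j)}:=(v-2\theta_1-\cdots-2\theta_{j-1})_{Z_j}\qquad(1\le j\le k).
$$
We say that $v$ satisfies the \textit{cascade condition on $Z$} if $v^{(j)}\ge2\theta_j$ for every $j$ such that $v^{(1)},\dots,v^{(j)}$ are all nonzero.

\begin{thm}\label{th: O}
In the orthogonal case, let $(u,v)$ be admissible of rank $N\ge5$. Then $\cM(u,v)\neq\emptyset$ if and only if $v$ satisfies the cascade condition on every critical connected component of $\{i\in I\mid u_i=0\}$.
\end{thm}

The structure group here is $\mathrm O(N)$, and it reduces to $\SO(N)$ when $\det U$ is trivial. We do not treat $N\le4$, where $\mathfrak{so}(N)$ is abelian or a sum of copies of $\mathfrak{su}(2)$.

The space $\cM(u,v)$ is open in the quotient $\mu\inv(0)\git G$ of the ADHM data (\S\ref{subsec: moment map}). The next result describes this partial compactification.

\begin{thm}\label{th: flat}
Let $(u,v)$ be as in Theorem \ref{th: Sp} or Theorem \ref{th: O}.

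$(1)$ The moment map $\mu$ is flat.

$(2)$ In the symplectic case, $\mu\inv(0)$ is reduced and $\cM(u,v)$ is dense in $\mu\inv(0)\git G$. The same holds in the orthogonal case if $\{i\mid u_i=0\}$ has no critical component.

$(3)$ A point of $\cM(u+Cd,v-d)$, together with a bubble of class $d$ at the origin, lies in the closure of $\cM(u,v)$ if and only if $\cM(u,d)\ne\emptyset$.
\end{thm}

By (3), the first two theorems also decide which degenerations occur at the orbifold point.

\subsection{Earlier work}

For $\SU(2)$ and $\SO(3)$ over lens spaces, existence was decided by Furuta--Hashimoto \cite{FH} and Austin \cite{Aus}. Austin's criterion is phrased through the equivariant Dirac index, as is Theorem \ref{th: Sp}. For cyclic $\Gamma$ and any simply connected structure group, Braverman and Finkelberg \cite{BF} label the moduli spaces by pairs of dominant affine weights, which links existence with the dominance order. This labelling requires $\Gamma$ to map into a torus. For the infinite binary dihedral group, Henderson \cite[\S1]{Hen} treats $\mathrm{SL}(r)$ and raises the non-emptiness question for other structure groups.

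Fixed loci of involutions on quiver varieties are studied by Li \cite{Li}, and Hilbert series of our quotients for cyclic $\Gamma$ are computed in \cite{DHMRS}. For trivial $\Gamma$, the stratification of the quotient and the flatness of $\mu$ are treated by Choy \cite{Ch1}\cite{Ch2}.

\subsection{Flatness and existence}

We bound the dimension of $\mu\inv(0)$ over each stratum of the quotient, as Crawley-Boevey does for ordinary quivers \cite[\S6]{CB2}. The bound is controlled by a quadratic function $F$ on the affine root lattice. In the symplectic case $F$ is positive, so the non-regular data cannot fill $\mu\inv(0)$.

In the orthogonal case $F$ has zeros, and $\mu\inv(0)$ can have components without regular points. We locate them through the equality cases of the estimate, a technique used in \cite{Ch3} for $\SO(3)$ and trivial $\Gamma$. It remains to decide whether there is any other component, which takes three steps. Flatness reduces the question to the vertices where $u$ vanishes. Hartshorne's connectedness theorem then shows that a minimal bubble has a two-dimensional moduli space. Finally, such a bubble has class $2\theta$, by an argument with bundles of rank four.

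\subsection{Contents}

\S\ref{sec: ADHM} sets up the equivariant ADHM data and proves gluing and restriction lemmas. In \S\ref{sec: flat} we estimate $F$ and prove Theorems \ref{th: Sp} and \ref{th: flat}. In \S\ref{sec: O} we prove Theorem \ref{th: O} and give an example.

\section{Equivariant ADHM data}\label{sec: ADHM}

We fix notation in \S\ref{subsec: moment map}, give a general dimension estimate in \S\ref{subsec: slices}, and study closed orbits in \S\S\ref{subsec: closed}--\ref{subsec: gluing}. The rank is arbitrary in this section. All dimensions are complex.

\subsection{The moment map}\label{subsec: moment map}

Put $\ep=1$ for symplectic bundles and $\ep=-1$ for orthogonal bundles. Let $L$ be the set of classes of orthogonal (if $\ep=1$) or symplectic (if $\ep=-1$) representations. Take $V$ of class $v\in L$, and $W$ of class $w$ with an invariant form of the opposite type. These forms are unique up to equivariant isometry. Let $\fp(V)$ be the space of self-adjoint endomorphisms, and $G=G(V)$ the group of equivariant isometries. Set
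$$
\bN=\bN(V,W):=\big(Q\otimes\fp(V)\oplus\Hom(W,V)\big)^\Gamma .
$$
This is a symplectic representation of $G$ with moment map
$$
\mu(B_1,B_2,\iota)=[B_1,B_2]+\iota\iota^*.
$$
We write $X=\mu\inv(0)$ and $\pi\colon X\to X\git G$. A point of $X$ is \textit{regular} if the image of $\iota$ generates $V$ under $B_1,B_2$. The ADHM description \cite{Do}\cite{KN}\cite[App.~A.4]{Nak16} states that
$$
\cM(u,v)=X^\reg/G,\qquad u=w-Cv .
$$
If nonempty, this space is smooth of dimension $h(v,w):=\dim\bN-2\dim G$.

Put $q(v)=\frac12(v,v)$ and
$$
\kappa_i:=\frac1{|\Gamma|}\sum_{g\in\Gamma}\Big(1+\frac{\tr g}2\Big)\chi_i(g^2).
$$
The character formulas for $S^2V$ and $\Lambda^2V$ give
$$
h(v,w)=w\cdot v-q(v)+\ep\,\kappa\cdot v .
$$
If $-1\in\Gamma$, then $\kappa_i$ is the Frobenius--Schur indicator: it is $1,-1,0$ according as $R_i$ is real, quaternionic or complex. Otherwise $\Gamma$ is cyclic of order $2r+1$, and $\kappa_0=1$, $\kappa_r=\kappa_{r+1}=\frac12$, the other $\kappa_i$ being zero. In all cases $\kappa\cdot\delta=2$, and
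$$
L=\{d\in\zz_{\ge0}^I\mid d_{i^*}=d_i,\ \text{$d_i$ is even if $\ep\kappa_i=-1$}\}.
$$
Define
$$
F(d):=q(d)+\ep\,\kappa\cdot d,\qquad \Delta(u,d):=u\cdot d+F(d).
$$
With $u=w-Cv$ we have
\begin{equation}\label{eq: additive}
h(v,w)=\Delta(u,v),\qquad h(v-d,w)=\Delta(u,v)-\Delta(u,d),
\end{equation}
and for $t\in\rr$ we have
\begin{equation}\label{eq: shift}
F(d+t\delta)=F(d)+2\ep t .
\end{equation}
For $d\in L$ the number $F(d)=h(d,0)+2q(d)$ is even. If $D$ has class $d$, then $u\cdot d$ is the dimension of the symplectic space $\Hom(U,D)^\Gamma$, so it is even too. The minimal nonzero elements $e$ of $L$ have the form $\alpha_i$, $2\alpha_i$ or $\alpha_i+\alpha_{i^*}$, and they satisfy $F(e)\le2$.

\subsection{Slices and a dimension estimate}\label{subsec: slices}

In this subsection $\bN$ may be any symplectic representation of a reductive group $G$. Let $x\in X$ have a closed orbit and stabilizer $H$. Let $\mu_x$ be the moment map of $H$ on $\bN_x:=(\fg x)^\perp/\fg x$. The symplectic slice theorem \cite{Los}\cite{May} states that a saturated analytic neighbourhood of $x$ in $X$ is $G$-isomorphic to a saturated neighbourhood of $[1,0]$ in $G\times_H\mu_x\inv(0)$. In particular the orbit type stratum of $X\git G$ through $\pi(x)$ has dimension $\dim\bN_x^H$. There are finitely many such strata.

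\begin{lem}\label{lem: dim}
For any constructible subset $T\subset X\git G$,
$$
\dim\pi\inv(T)\le\tfrac12(\dim\bN+\dim T).
$$
Consequently $\dim X\git G\ge\dim\bN-2\dim G$.
\end{lem}

\begin{proof}
Write $\bN_x=\bN_x^H\oplus\bN'$. The fibre of $\pi$ through $x$ is $G\times_HY$, where $Y$ is the intersection of $\mu_x\inv(0)$ with the null cone of $\bN'$. By the Hilbert--Mumford criterion, $Y$ is a finite union of sets $H\cdot Y_\lambda$. Here $Y_\lambda$ is the zero set of $\mu_x$ in the positive weight space of a cocharacter $\lambda$.

This weight space is isotropic. At a smooth point $y\in Y_\lambda$, both $T_yY_\lambda$ and $\fh y$ lie in $\ker d\mu_x=(\fh y)^\perp$. So $T_yY_\lambda+\fh y$ is isotropic, and $\dim Y\le\frac12\dim\bN'$. Hence the fibres of $\pi$ over a stratum $S$ have dimension at most $\frac12(\dim\bN-\dim S)$. Since $\dim(T\cap S)\le\dim S$, the first assertion follows. For the second, take $T=X\git G$ and use $\dim X\ge\dim\bN-\dim G$.
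\end{proof}

\subsection{Closed orbits}\label{subsec: closed}

Put $\eta=\delta$ if $\ep=1$ and $\eta=2\delta$ if $\ep=-1$. The next lemma is the equivariant form of the stratification in \cite{Ch1}.

\begin{lem}\label{lem: closed}
Let $x\in X$ have a closed orbit. There is an orthogonal decomposition $V=V'\oplus D\oplus P$, stable under $\Gamma,B_1,B_2$, with the following properties.
\begin{enumerate}
\item $V'$ contains the image of $\iota$, and $x|_{V'}$ is regular.
\item $B_1=B_2=0$ on $D$.
\item On $P$ the operators $B_1,B_2$ are simultaneously diagonalizable with joint eigenvalues in $Q\setminus0$, and $P$ has class $m\eta$ for some $m\ge0$.
\end{enumerate}
We say that $x$ has type $(d,m)$, where $d$ is the class of $D\oplus P$. The points of type $(d,m)$ lie in a constructible subset of $X\git G$ of dimension at most $h(v-d,w)+2m$.
\end{lem}

\begin{proof}
Let $K\subset V$ be isotropic, stable under $\Gamma,B_1,B_2$, and orthogonal to the image of $\iota$. The graded datum associated to $K\subset K^\perp\subset V$ is a limit of $x$ under a cocharacter of $G$. It is therefore conjugate to $x$.

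Let $V'$ be the subspace generated by the image of $\iota$, and take $K=V'\cap V'^\perp$. In the graded datum the image of $\iota$ generates $V'/K$. So $K=0$ and $V=V'\oplus V'^\perp$. On $V'^\perp$ the operators $B_1,B_2$ commute. Let $\fn$ be the nilradical of the algebra they generate there. If $\fn^k\ne0=\fn^{k+1}$ with $k\ge1$, then $K=\fn^kV'^\perp$ is isotropic and $\fn^k$ acts by zero in the graded datum. This is impossible, so $\fn=0$.

The joint eigenspaces in $V'^\perp$ are mutually orthogonal, hence nondegenerate, and $\Gamma$ acts freely on $Q\setminus0$. This gives the decomposition. It also shows that the orbit of $x$ is determined by that of $x|_{V'}$ and by $m$ points of $(Q\setminus0)/\Gamma$.
\end{proof}

A regular point has trivial stabilizer. Its orbit is closed, because a cocharacter under which it has a limit has only nonnegative weights on the self-dual space $V$. A non-regular point with closed orbit is fixed by $-1$ on $V'^\perp$. Thus \textit{a point is regular if and only if it has a closed orbit and a trivial stabilizer}.

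\begin{rk}\label{rk: basic}
$(1)$ The pair $(G,\bN)$ is determined by any $*$-stable subdiagram containing the support of $v$, together with the restrictions of $*$, $\ep\kappa$, $v$ and $w$ to it. So the existence of a regular point depends only on these data.

$(2)$ If $v\ne0$ and $\cM(u,v)\ne\emptyset$, then $\Delta(u,v)\ge2$. Indeed, for regular $x$ the path $\pi(tx)$ in $\cM(u,v)$ tends to the non-regular point $\pi(0)$ as $t\to0$. So the dimension is positive, and it is even.
\end{rk}

\subsection{Gluing and restriction}\label{subsec: gluing}

\begin{lem}\label{lem: gluing}
Let $x=x'\oplus0$ on $V=V'\oplus D$, where $x'$ is regular and $D$ has class $d$. Then $x$ lies in the closure of $X^\reg$ if and only if $\cM(u,d)\ne\emptyset$. In particular, if $\cM(u,d)$ and $\cM(u+Cd,v-d)$ are nonempty, so is $\cM(u,v)$.
\end{lem}

\begin{proof}
The stabilizer of $x$ is $H=G(D)$. If $x$ has a limit under a cocharacter, the nondegenerate space $V'$ has nonnegative weights and projects isometrically into the weight zero space. So the limit is conjugate to $x$, and the orbit is closed. As $H$-modules,
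$$
\begin{aligned}
\bN&=\bN(V',W)\oplus\bN(D,W)\oplus(Q\otimes V'\otimes D)^\Gamma,\\
\fg/\fh&=\mathrm{Lie}\,G(V')\oplus(V'\otimes D)^\Gamma .
\end{aligned}
$$
Subtracting twice the second line from the first, we find that $\bN_x$ is the sum of a trivial module and $\bN(D,U')$, where $U'$ has class $w-C(v-d)=u+Cd$. Isomorphic symplectic $H$-modules are isometric. By the slice theorem, $X$ has regular points arbitrarily close to $x$ if and only if the data for $(D,U')$ have regular points arbitrarily close to $0$. By scaling, this means $\cM(u,d)\neq\emptyset$.
\end{proof}

Let $J\subset I$ be $*$-stable, and write $V=V_J\oplus V^c$ according to $I=J\sqcup(I\setminus J)$. The representation $W':=W\oplus(Q\otimes V^c)$ has a form of the same type as $W$. Regard the blocks $V^c\to V_J$ of $B_1,B_2$ as part of a map $W'\to V_J$. After scaling the form on $Q\otimes V^c$, we get
\begin{equation}\label{eq: split}
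\bN=\bN(V_J,W')\oplus\bN(V^c,W),\qquad G=G(V_J)\times G(V^c),
\end{equation}
and the first component of $\mu$ is the moment map of $\bN(V_J,W')$. We denote the projection of $x$ to $\bN(V_J,W')$ by $x_J$. For these restricted data, $u$ is replaced by $u+2v_{I\setminus J}$.

\begin{lem}\label{lem: restriction}
If $x$ is regular, so is $x_J$. Hence $\cM(u,v)\ne\emptyset$ implies $\cM(u+2v_{I\setminus J},v_J)\ne\emptyset$.
\end{lem}

\begin{proof}
Let $S\subset V_J$ be generated by the image of $W'$. Then $S\oplus V^c$ is stable under $B_1,B_2$ and contains the image of $\iota$. So $S=V_J$.
\end{proof}

\section{Flatness of the moment map: the proofs of Theorems \ref{th: Sp} and \ref{th: flat}}\label{sec: flat}

Call $d\in L$ a \textit{null vector for $u$} if $d\ne0$ and $u\cdot d=F(d)=0$. Both theorems will be deduced from the following statement about $X$.

\begin{thm}\label{th: components}
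Let $(u,v)$ be admissible, with $N\ge2$ if $\ep=1$ and $N\ge5$ if $\ep=-1$. Then $X$ is a complete intersection of dimension $\dim\bN-\dim G$. If an irreducible component of $X$ has no regular point, then $\pi$ sends its general point to a point of type $(d,0)$, where $d$ is a null vector for $u$.
\end{thm}

We bound $F$ in \S\ref{subsec: F} and $\Delta$ in \S\ref{subsec: Delta}. The proofs of the theorems are in \S\ref{subsec: proof flat}.

\subsection{Lower bounds for $F$}\label{subsec: F}

\begin{lem}\label{lem: chain}
If $0\ne d\in L$ is supported on a type $A$ chain of self-dual vertices, then $F(d)>0$.
\end{lem}

\begin{proof}
Let $c_1,\dots,c_n$ be the coordinates of $d$ along the chain, and $c_0=c_{n+1}=0$. The corresponding values $s_j$ of $\ep\kappa$ alternate in sign because $Q$ is symplectic. Extend them alternately to $j=n+1$. Then
$$
2F(d)=\sum_{j=1}^{n+1}\big((c_j-c_{j-1})^2+s_j(c_j-c_{j-1})\big).
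$$
Every term is nonnegative. If $c_j$ is the first nonzero coordinate, the $j$th term is $c_j(c_j+s_j)$. It is positive, since $c_j$ is even when $s_j=-1$.
\end{proof}

\begin{prop}\label{prop: F}
Let $d\in L$.

$(1)$ If $\ep=1$ and $d\ne0$, then $F(d)>0$.

$(2)$ If $\ep=-1$, then $F(d)\ge-2\lceil d_i/\delta_i\rceil$ for every $i\in I$.
\end{prop}

\begin{proof}
\textit{Cyclic groups.} Let $r=\lfloor|\Gamma|/2\rfloor$. Then
\begin{equation}\label{eq: cyclic}
F(d)=\sum_{j=0}^{r-1}(d_j-d_{j+1})^2+\ep(d_0+d_r).
\end{equation}
This gives (1). For $0\le i\le r$ the sum of squares is at least $(d_0-d_i)+(d_r-d_i)$, which gives (2).

\textit{Binary dihedral groups.} Let $|\Gamma|=4r$ with $r\ge2$. The graph is a chain of $r-1$ two-dimensional vertices with a fork at each end. Number the chain from the fork containing the trivial representation. The $j$th vertex has $\kappa=(-1)^j$. The first fork is real. The second is real for even $r$, and its vertices are exchanged by $*$ for odd $r$.

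Let $c_1,\dots,c_{r-1}$ be the coordinates of $d$ on the chain. Let $c_0,c_r$ be the sums, and $z,z'$ the differences, of its coordinates on the two forks. With $y_j=c_j-c_{j+1}$ we have, for either parity of $r$,
\begin{equation}\label{eq: dihedral}
2F(d)=\sum_{j=0}^{r-1}\big(y_j^2+\ep(-1)^jy_j\big)+z^2+z'^2+\ep(c_0+c_r).
\end{equation}
If $\ep=1$, all terms are nonnegative, and $F(d)=0$ forces $c_0=c_r=0$. Lemma \ref{lem: chain} then gives (1).

Let $\ep=-1$. Then $z,z',c_r$ and the $c_j$ with even $j$ are even. We use the inequality
$$
a^2-a+b^2+b\ge|a+b|\qquad(a\equiv b\bmod2).
$$
Apply it to $(y_0,y_1),(y_2,y_3),\dots$, and to $(y_{r-1},0)$ if $r$ is odd. If $j$ is even or $j=r$, we obtain
$$
2F(d)\ge z^2+z'^2-2c_j.
$$
This proves (2) for the even vertices of the chain. For a vertex $i$ of the first fork we have $c_0=2d_i\pm z$, so $2F(d)\ge z^2-2|z|-4d_i\ge-4d_i$. The second fork is similar.

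For an odd vertex $j$ of the chain, treat the pair $(a,b)=(y_{j-1},y_j)$ separately. We have $a^2-a+b^2+b\ge a-b-2p$, where $p\in\{0,1\}$ is the common parity of $a$, $b$ and $c_j$. This gives $2F(d)\ge-2c_j-2p$, which is (2).

\textit{Binary polyhedral groups.} For $J\subsetneq I$, let $\rho^J$ be the rational vector supported on $J$ with $(\rho^J,\alpha_j)=\kappa_j$ for $j\in J$. Write $|a|^2=(a,a)$. Every real vector $a$ supported on $J$ satisfies
\begin{equation}\label{eq: square}
2F(a)=|a+\ep\rho^J|^2-|\rho^J|^2.
\end{equation}
Put $\rho^{(i)}=\rho^{I\setminus i}$ and $\nu_i=|\rho^{(i)}|^2$. Solving the linear equations gives the following values, where a semicolon precedes the side branch of the graph.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ll}
\widetilde E_6&\delta=(1,2,3,2,1;2,1)&\kappa=(1,-1,1,0,0;0,0)\\
&\rho^{(0)}=(0,1,3,2,1;2,1)&\nu=(2,2,\frac23,\frac43,\frac{10}3;\frac43,\frac{10}3)\\ \hline
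\widetilde E_7&\delta=(1,2,3,4,3,2,1;2)&\kappa=(1,-1,1,-1,1,-1,1;1)\\
&\rho^{(0)}=(0,1,3,4,\frac72,2,\frac32;\frac52)&\nu=(\frac72,\frac72,\frac{13}6,\frac52,\frac{13}6,\frac72,\frac72;2)\\ \hline
\widetilde E_8&\delta=(1,2,3,4,5,6,4,2;3)&\kappa=(1,-1,1,-1,1,-1,1,-1;1)\\
&\rho^{(0)}=(0,1,3,4,6,7,5,2;4)&\nu=(4,4,\frac83,3,\frac{12}5,\frac83,\frac52,4;\frac{20}9)
\end{array}
$$
To check $\nu$ for $\widetilde E_7$ and $\widetilde E_8$, add the contributions of the components of $I\setminus i$. With alternating signs, $A_{2n-1}$, $A_{2n}$, $D_n$, $E_6$, $E_7$, $E_8$ contribute $\frac n2$, $\frac{n(n+1)}{2n+1}$, $\lfloor\frac n2\rfloor$, $2$, $\frac72$, $4$ respectively.

Let $t=d_i/\delta_i$. By \eqref{eq: shift} and \eqref{eq: square},
\begin{equation}\label{eq: E bound}
F(d)\ge2\ep t-\tfrac12\nu_i,\quad\text{with equality only if } d=t\delta-\ep\rho^{(i)}.
\end{equation}

Let $\ep=-1$. Since $F(d)$ is even and $\nu_i\le4$, assertion (2) can fail only if $\nu_i=4$, $t\in\zz$ and $d=t\delta+\rho^{(i)}$. This leaves three vertices of $\widetilde E_8$. For them, the first and third coordinates of $d$ would be
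$$
(t,\ 3t+3),\qquad(t+\tfrac12,\ 3t+\tfrac32),\qquad(t+1,\ 3t+2).
$$
Both coordinates must be even, so none of these occurs.

Let $\ep=1$ and take $i=0$. Then $F(d)\ge2d_0$, unless the type is $\widetilde E_8$ and $d=d_0\delta-\rho^{(0)}$. That vector has an odd coordinate at $Q$, so it is not in $L$. Hence $F\ge0$ on $L$. Its zeros in $L$ have $d_0=0$, so they are finite in number by \eqref{eq: square}.

Suppose $d\ne0$ is a maximal zero. If $(d,\alpha_j)<0$ for some $j\ne0$, let $e$ be the minimal element of $L$ with $e_j>0$. Then $F(d+e)=(d,e)+F(e)<2$, so $d+e$ is a larger zero. Thus $(d,\alpha_j)\ge0$ for all $j\neq0$. As $\rho^{(0)}\ge0$, we get $F(d)=q(d)+(d,\rho^{(0)})>0$, a contradiction.
\end{proof}

\subsection{A lower bound for $\Delta$}\label{subsec: Delta}

\begin{prop}\label{prop: Delta}
Let $\ep=-1$, and let $u$ be the class of an orthogonal representation $U$ of dimension $N\ge5$. If $0\neq d\in L$ is not a null vector for $u$, then $\Delta(u,d)>0$.
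\end{prop}

\begin{proof}
Let $t=\min_i d_i/\delta_i$. Then $u\cdot d\ge5t$, and $F(d)\ge-2\lceil t\rceil$ by Proposition \ref{prop: F}. This proves the claim if $t=0$ or $t>\frac25$. In the remaining range $d$ has full support and $F(d)\ge-2$. By parity we need only exclude the case $u\cdot d=2$, $F(d)=-2$.

Each nonzero orthogonal summand of $U$ contributes a positive even number to $u\cdot d$. So $U$ is a real irreducible $R_i$, or $R_i\oplus R_i^\vee$ with $R_i$ not real. As $N\ge5$, there are four possibilities. The last column below is the lower bound \eqref{eq: E bound} for $F(d)$.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c}
&\delta_i&\kappa_i&d_i&-2d_i/\delta_i-\nu_i/2\\ \hline
\widetilde E_7&4&-1&1&-7/4\\
\widetilde E_8&6&-1&1&-5/3\\
\widetilde E_8&4&-1&1&-2\\
\widetilde E_8&5&1&2&-2
\end{array}
$$
In the last two rows, equality would force $d_0=\frac14+\frac12$ and $d_0=\frac25+\frac25$ respectively. So $F(d)>-2$ in all four cases.
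\end{proof}

\subsection{Proofs of the theorems}\label{subsec: proof flat}

\begin{proof}[Proof of Theorem \ref{th: components}]
By Lemmas \ref{lem: dim} and \ref{lem: closed} and by \eqref{eq: additive}, the part of $X$ over the points of type $(d,m)$ has dimension at most
$$
\dim\bN-\dim G-\tfrac12\big(\Delta(u,d)-2m\big).
$$
By \eqref{eq: shift},
$$
\Delta(u,d)-2m=\Delta(u,d-m\eta)+\begin{cases}mN&\text{if }\ep=1,\\ m(2N-6)&\text{if }\ep=-1.\end{cases}
$$
Here $d-m\eta\in L$. By Propositions \ref{prop: F} (1) and \ref{prop: Delta}, this number is nonnegative. It vanishes only if $m=0$ and $d$ is zero or a null vector for $u$. The type $(0,0)$ gives the regular locus. Since $X$ is cut out by $\dim G$ equations, each of its components has dimension at least $\dim\bN-\dim G$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th: flat} and \ref{th: Sp}]
The components of $\mu$ form a homogeneous regular sequence, so $\mu$ is flat. This is Theorem \ref{th: flat} (1). Assertion (3) is Lemma \ref{lem: gluing}.

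We prove (2). In the symplectic case there are no null vectors, by Proposition \ref{prop: F} (1). In the orthogonal case a null vector is supported on $\{i\mid u_i=0\}$, and $F$ is additive over the $*$-orbits of components of this set. On a pair of components exchanged by $*$ we have $\kappa=0$, so $F=q$ is positive definite. On a chain of self-dual vertices, $F$ is positive by Lemma \ref{lem: chain}. So there are no null vectors if no component is critical.

In both cases $X^\reg$ is dense in $X$ by Theorem \ref{th: components}. The map $\mu$ is a submersion at regular points, so the complete intersection $X$ is reduced. This proves (2). Since $0\in X$, the dense subset $X^\reg$ is nonempty, which proves Theorem \ref{th: Sp}.
\end{proof}

\section{Orthogonal instantons: the proof of Theorem \ref{th: O}}\label{sec: O}

From now on $\ep=-1$. In \S\ref{subsec: local} we reduce the problem to a critical diagram. In \S\ref{subsec: two} we find its two-dimensional moduli spaces. The induction along the cascade is carried out in \S\ref{subsec: cascade}.

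\subsection{Reduction to the zero set of $u$}\label{subsec: local}

\begin{defn}
Let $Z\subsetneq I$ be $*$-stable. A vector $a\in L$ is \textit{$Z$-dominant} if it is supported on $Z$ and $(a,\alpha_i)\ge0$ for $i\in Z$. It is \textit{realizable on $Z$} if, in addition, $\cM(u,a)\ne\emptyset$ for an admissible pair $(u,a)$ with $u_Z=0$.
\end{defn}

By Remark \ref{rk: basic} (1), realizability does not depend on the choice of $u$. It does not change if $Z$, with its involution and its values of $\kappa$, is embedded in another McKay graph. It can be checked separately on each $*$-orbit of components of $Z$. If $Z$ has no critical component, every $Z$-dominant vector is realizable: take $u$ large outside $Z$ and apply Theorem \ref{th: flat} (2).

\begin{prop}\label{prop: local}
Let $(u,v)$ be admissible of rank $N\ge5$, and let $Z=\{i\mid u_i=0\}$. Then $\cM(u,v)\ne\emptyset$ if and only if $v_Z$ is realizable on $Z$.
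\end{prop}

\begin{proof}
The vector $v_Z$ is $Z$-dominant because $w\ge0$. Necessity is Lemma \ref{lem: restriction}.

For sufficiency, use \eqref{eq: split} with $J=Z$. Let $Y\subset\bN$ be the product of $\bN(V^c,W)$ and the closure of the regular locus for $(V_Z,W')$. It is a nonempty closed $G$-stable cone of pure dimension $\dim\bN-\dim G(V_Z)$. The intersection $Y\cap X$ contains $0$ and is cut out in $Y$ by $\dim G(V^c)$ equations. By Theorem \ref{th: components} it contains an irreducible component of $X$.

Suppose this component has no regular point. Since $Y$ is closed and $G$-stable, the same theorem gives a point $x=x'\oplus0\in Y$ of type $(d,0)$, with $d$ a null vector for $u$. In particular $d$ is supported on $Z$. Thus $x_Z=x'_Z\oplus0$, and $x'_Z$ is regular by Lemma \ref{lem: restriction}.

By the definition of $Y$, the point $x_Z$ is a limit of regular points. Lemma \ref{lem: gluing} now gives $\cM(u+2v_{I\setminus Z},d)\ne\emptyset$. This space has dimension $F(d)=0$, contrary to Remark \ref{rk: basic} (2).
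\end{proof}

\subsection{Two-dimensional moduli spaces}\label{subsec: two}

\begin{prop}\label{prop: two}
Let $Z$ be critical with highest root $\theta$. Then $2\theta$ is realizable on $Z$. If $d$ is realizable on $Z$ and $F(d)=2$, then $d=2\theta$.
\end{prop}

\begin{proof}
Let $\Gamma_Z\subset\SU(2)$ be the group whose McKay graph is the affine extension of $Z$. The functions on a free $\Gamma_Z$-orbit in $Q$ form a simple module over the affine preprojective algebra (cf.\ \cite{Kr}). Regard the extending vertex as a framing. We obtain stable and costable ordinary ADHM data on $Z$, with dimension vector $\theta$ and framing $(C\theta)_Z$. The sum of these data and their dual is a regular orthogonal datum. So $2\theta$ is realizable.

Now let $d$ be realizable with $F(d)=2$. We choose $u=-(Cd)_{I\setminus Z}$, so that $w$ is supported on $Z$.

\textit{Step 1. Reduction to rank four.} Inspection of the McKay graphs gives four kinds of critical diagrams. For each we choose $\Gamma$ and determine $U$.

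(a) \textit{Type $A_n$, $n\ge2$, reflected by $*$.} Embed $Z$ in the graph of a cyclic group. Let $y_1,y_2,\dots$ be the successive increments of $d$, starting just outside $Z$ and going to the middle. Dominance says $y_1\ge y_2\ge\cdots\ge0$, and \eqref{eq: cyclic} reads $F(d)=\sum y_j(y_j-1)$. So $y_1=2$, and $U=(\chi\oplus\chi\inv)^{\oplus2}$ for a character $\chi$.

(b) \textit{Type $D_{m+1}$, $m\ge3$.} Either the fork consists of real vertices, or it is exchanged by $*$ and the branch vertex is real. Embed $Z$ at one end of the graph of a binary dihedral group of order $4r$, with $r>2m$. Let $y_1\ge\cdots\ge y_m\ge0$ be the increments of $d$ towards the fork, whose two coordinates are added together. Let $z$ be the difference of these two coordinates. Then
$$
4=2F(d)=z^2+\sum_jy_j^2-2\sum_{j\in S}y_j,
$$
where $S$ is the set of steps ending at real vertices.

Pair each $j\in S$, $j>1$, with $j-1$. The pair contributes $y_{j-1}^2+y_j^2-2y_j$. This is nonnegative, and at least $8$ if $y_{j-1}\ge3$. If $1\in S$, then $y_1$ is even and contributes $y_1^2-2y_1$, which is nonnegative, and at least $8$ if $y_1\ge3$. Hence $y_1\le2$.

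We have $U=R^{\oplus y_1}$, where $R$ is the two-dimensional vertex adjacent to $Z$. A framed orthogonal bundle of rank two is a sum of line bundles, hence trivial. As $d\ne0$, we get $U\cong R\oplus R^\vee$.

(c) \textit{Type $E_7$, $E_8$, or $E_6$ reflected by $*$.} Take $\Gamma$ with $Z=I\setminus0$. Then $U$ is trivial of dimension $N=(d,\theta)$. We have $(\rho^{(0)},\theta)=1$, and \eqref{eq: square} gives $|d-\rho^{(0)}|^2=\nu_0+4$. By the Cauchy--Schwarz inequality,
$$
(N-1)^2\le2(\nu_0+4)\le16.
$$
If $N=5$, then $Z=E_8$ and $d=2\theta+\rho^{(0)}$. This vector has coordinate $9$ at a real vertex, so it is not in $L$. Hence $N\le4$. Adding trivial summands to $U$ and $W$, we may assume $N=4$.

(d) \textit{Type $E_6$ with trivial $*$.} Embed $Z$ in $\widetilde E_7$ as the complement of the two one-dimensional vertices $1,\chi$. Then $N$ is the sum of the coordinates of $d$ at the ends of the two long arms. Thus $N=(d,\omega)$, where $\omega$ is the sum of the two minuscule weights and $|\omega|^2=4$. We have $\rho^Z=(0,1,1,1,0;1)$, so $(\rho^Z,\omega)=0$ and $|d-\rho^Z|^2=6$. Hence $N^2\le24$ and $N\le4$.

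All coordinates of $d$ on $Z$ are positive, by dominance. Suppose one of the two end coordinates is $1$. Then dominance bounds the branch coordinate by $3$. Its three neighbours are even, so dominance forces the restriction of $d$ to $D_4$ to be $(2,3,2;2)$. This restriction has $F=0$, contrary to Lemma \ref{lem: restriction} and Remark \ref{rk: basic} (2). So $U=(1\oplus\chi)^{\oplus2}$.

\textit{Step 2. One half of $\Lambda^2E$ is trivial.} Take $E\in\cM(u,d)$. In every case $E$ has rank four and $\det U$ is trivial. So $\Lambda^2E=E^+\oplus E^-$, where $E^\pm$ are equivariant framed $\SO(3)$-bundles and $\Lambda^2E^\pm\cong E^\pm$. The tangent space of $\cM(u,d)$ at $E$ is
$$
H^1(\Lambda^2E(-1))^\Gamma=H^1(E^+(-1))^\Gamma\oplus H^1(E^-(-1))^\Gamma ,
$$
and it has dimension $2$. The summands are the tangent spaces of the moduli spaces containing $E^\pm$. By Remark \ref{rk: basic} (2), each has dimension at least $2$ unless the bundle is trivial. We may therefore assume that $E^+$ is trivial as a vector bundle. Then $E^+\cong\cO\otimes U^+$, where $U^+$ is one half of $\Lambda^2U$ and is also a summand of $\Lambda^2W$.

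We claim that $U^+$ has a nonzero invariant vector. In cases (a), (c), (d) the image of $\Gamma$ in $\SO(U^+)$ is cyclic, so this is clear. In case (b) the two halves of $\Lambda^2U$ are $\mathfrak{sl}(R)$ and $1\oplus\det R\oplus\det R^\vee$. The cyclic subgroup of order $2r$ has weights $0,\pm2m$ on $\mathfrak{sl}(R)$. Its weights on $\Lambda^2W$ lie between $-2(m-1)$ and $2(m-1)$ modulo $2r$, because $w$ is supported on $Z$. As $r>2m$, we get $U^+\not\cong\mathfrak{sl}(R)$. This proves the claim.

\textit{Step 3. Splitting $E$.} The invariant subspace of $U^+$ is nondegenerate, so it contains a non-isotropic vector. After scaling, this vector is an invariant section $\sigma$ of $E^+\subset\mathfrak{so}(E)$ with $\sigma^2=1$. Its eigenbundles give an equivariant decomposition $E=E_1\oplus E_1^\vee$ into framed bundles.

Let $\beta$ be the class of $H^1(E_1(-1))$. Then $d=\beta+\beta^*$, so $\beta$ is nonzero and supported on $Z$. The fibre of $E_1$ at the origin has no constituent in $Z$. Hence $(\beta,\alpha_i)\ge0$ for $i\in Z$, and the dimension formula for ordinary ADHM data \cite{KN} gives
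$$
(\beta,\beta)=\dim H^1(E_1\otimes E_1^\vee(-1))^\Gamma\le\dim H^1(\Lambda^2E(-1))^\Gamma=2 .
$$
So $\beta$ is a dominant root of $Z$. Thus $\beta=\theta$ and $d=2\theta$.
\end{proof}

\subsection{The cascade}\label{subsec: cascade}

\begin{prop}\label{prop: step}
Let $Z$ be critical with highest root $\theta$, and let $Z'=\{i\in Z\mid(\theta,\alpha_i)=0\}$. A nonzero $Z$-dominant vector $a$ is realizable on $Z$ if and only if $a\ge2\theta$ and $(a-2\theta)_{Z'}$ is realizable on $Z'$.
\end{prop}

\begin{proof}
Choose $u$ vanishing on $Z$ and large elsewhere. Then $(u,a)$ is admissible, $N\ge5$, and the zero set of $u+2C\theta\ge0$ is $Z'$. By Proposition \ref{prop: local}, the stated condition means that $a\ge2\theta$ and $\cM(u+2C\theta,a-2\theta)\ne\emptyset$. It is sufficient, by Proposition \ref{prop: two} and Lemma \ref{lem: gluing}.

Conversely, suppose $\cM(u,a)\ne\emptyset$. Choose a minimal nonzero $d\le a$ such that
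$$
\cM(u,d)\ne\emptyset\quad\text{and}\quad\cM(u+Cd,a-d)\ne\emptyset .
$$
Such vectors exist, since $a$ is one. We must show $d=2\theta$. By Proposition \ref{prop: two} it is enough to show $F(d)=2$. Suppose instead that $F(d)\ge4$. Let $X$ be the space of ADHM data for $(u,d)$, and put $X^\circ=X\setminus\pi\inv(\pi(0))$.

First, $X^\reg$ is closed in $X^\circ$. Consider a non-regular closed orbit in the closure of $X^\reg$. It has type $(d',0)$ with $d'\neq0$, because $d$ does not have full support. Its regular part shows that $\cM(u+Cd',d-d')\ne\emptyset$. By Lemma \ref{lem: gluing}, both $\cM(u,d')$ and $\cM(u+Cd',a-d')$ are nonempty. Minimality gives $d'=d$, so the orbit is $\{0\}$. Since $X^\reg$ is saturated, it is closed in $X^\circ$.

Secondly, $X^\circ$ is connected. The cone $X$ is a complete intersection by Theorem \ref{th: components}. By Lemma \ref{lem: dim}, the codimension of $\pi\inv(\pi(0))$ in $X$ is at least $F(d)/2\ge2$. Hartshorne's theorem \cite{Har} says that a connected Cohen--Macaulay scheme stays connected when a closed subset of codimension at least two is removed. As $X^\reg$ is open and nonempty, we conclude that $X^\circ=X^\reg$.

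Finally we produce a non-regular point of $X^\circ$. Let $e\le d$ be a minimal nonzero element of $L$, and let $w=u+Cd$. By \eqref{eq: additive},
$$
h(d-e,w)=F(d)-F(e)>0 .
$$
By Lemma \ref{lem: dim}, the data of dimensions $(d-e,w)$ have a nonzero closed orbit. In its decomposition from Lemma \ref{lem: closed} we have $P=0$, so $V'\ne0$. Since $V'$ is nondegenerate and generated by the image of $\iota$, some invariant $\iota^*f(B_1,B_2)\iota$ is nonzero, where $f$ is a word. Extending these data by zero gives a non-regular point of $X^\circ$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th: O}]
By Proposition \ref{prop: local} and the remarks preceding it, $\cM(u,v)\neq\emptyset$ if and only if $v^{(1)}=v_{Z_1}$ is realizable on each critical component $Z_1$ of $\{i\mid u_i=0\}$.

Suppose $v^{(j)}$ is $Z_j$-dominant. If it is zero, it is realizable. Otherwise apply Proposition \ref{prop: step}, and discard the non-critical components of $Z_j'$, which impose no condition. We find that $v^{(j)}$ is realizable on $Z_j$ if and only if $v^{(j)}\ge2\theta_j$ and, when $j<k$, the vector $v^{(j+1)}$ is realizable on $Z_{j+1}$. The inequality also ensures that $v^{(j+1)}$ is $Z_{j+1}$-dominant. Iterating from $j=1$ gives the cascade condition.
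\end{proof}

\subsection{An example}

Let $\Gamma$ be the binary icosahedral group, with three-dimensional irreducible representations $T$ and $T'$. Let $U$ be trivial of any dimension $N\ge6$, and let $W=T\oplus T'\oplus\cc^{N-6}$. The smallest admissible $v$ is
$$
v=(0,6,12,17,22,27,18,9;14),\qquad\Delta(u,v)=6 .
$$
The cascade $E_8\supset E_7\supset D_6\supset D_4$ gives the following vectors.
$$
\begin{array}{c|l|l}
j&v^{(j)}&2\theta_j\\ \hline
1&(6,12,17,22,27,18,9;14)&(4,6,8,10,12,8,4;6)\\
2&(6,9,12,15,10,5;8)&(2,4,6,8,6,4;4)\\
3&(4,5,6,7,4;4)&(2,4,4,4,2;2)\\
4&(2,3,2;2)&(2,4,2;2)
\end{array}
$$
The last inequality fails. So the cylinder over the Poincar\'e sphere has no $\SO(N)$-instanton with these invariants, although the Dirac index is a symplectic representation and the expected dimension is $6$.

For comparison, take $W=T\oplus T\oplus\cc^{N-6}$ with $T=S^2Q$, and $v=(0,6,12,16,20,24,16,8;12)$. The expected dimension is again $6$. Now the first three inequalities hold and $v^{(4)}=0$, so instantons exist.

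\end{document}
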